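# Canonical Wick rotations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Bonsante related flat, de Sitter and anti-de Sitter spacetimes of dimension 2+1, and hyperbolic ends, by explicit transformations along the cosmological time. They classified all of these by measured laminations and asked for a higher-dimensional theory. We prove their theorem in every dimension for spacetimes whose initial singularity has zero two-dimensional measure, a condition that is automatic in dimension 2+1. We also show that the condition is necessary, even if the rescaling functions may depend on the spacetime. For an arbitrary flat regular domain we compute the curvature of the Wick rotation and prove that it is locally CAT(−1).

## 1. Introduction

### Setting

Fix $n\ge2$ and let $X_0=\mathbb R^{n,1}$. For $\kappa=\pm1$ let $V_\kappa=\mathbb R^{n,1}\oplus\mathbb Re$, with $\langle e,e\rangle=\kappa$, and let $X_\kappa=\{x\in V_\kappa:\langle x,x\rangle=\kappa\}$. For $\kappa=-1,0,1$ respectively, put
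$$(c(t),s(t))=(\cos t,\sin t),\quad(1,t),\quad(\cosh t,\sinh t),$$
so that $c^2-\kappa s^2=1$. Put $I_{-1}=(0,\pi/2)$ and $I_0=I_1=(0,\infty)$. We write $\|\cdot\|$ for an auxiliary Euclidean norm.

The *cosmological time* $\tau(p)$ is the supremum of the lengths of past-directed causal curves from $p$. It is *regular* if it is finite and tends to $0$ along every past-inextendible causal curve.

Let $\mathcal M_\kappa$ be the category of simply connected, maximal globally hyperbolic $(n+1)$-spacetimes of constant curvature $\kappa$ that have regular cosmological time and a complete spacelike $C^1$ Cauchy hypersurface. Morphisms are isometries preserving the time orientation.

For $M\in\mathcal M_\kappa$ put $M^-=\tau^{-1}(I_\kappa)$. This is the "past part" if $\kappa=-1$, and all of $M$ otherwise. On $M^-$ the developing map has the form
$$D=c(\tau)\,r+s(\tau)\,N,\tag{1}$$
where $r$ and $N$ are the initial point and initial velocity of the developed gradient line of $\tau$ (see §3). The developed *initial singularity* is $\Sigma=r(M^-)\subset X_\kappa$.

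**Definition.** $M$ is *thin* if $\Sigma$ has zero two-dimensional Hausdorff measure.

For $U\in\mathcal M_0$ write $g$ for the metric and $T$ for the cosmological time. For $\kappa=\pm1$ put $w=1-\kappa T^2$. The *canonical rescalings* and the *canonical Wick rotation* are
$$g_\kappa=\frac{g+dT^2}{w}-\frac{dT^2}{w^2}\ \text{ on }\{w>0\},\qquad g_{\mathbb H}=\frac{g+dT^2}{T^2-1}+\frac{dT^2}{(T^2-1)^2}\ \text{ on }\{T>1\}.$$

A *measured lamination* is a pair $(\Omega,\mu)$ of the following kind.

- $\Omega\subset\mathbb H^n$ is a nonempty open convex set whose boundary is a union of complete totally geodesic hyperplanes.
- $\mu$ is a Radon measure on the space of hyperplanes meeting $\Omega$. Its support consists of pairwise disjoint hyperplanes contained in $\Omega$.

For $n=2$ these are the measured laminations on straight convex sets of [BB], with the infinite mass of the boundary left implicit.

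### Previously known results

For $n=2$, the main theorem of Benedetti and Bonsante [BB, §§1.6–1.7] says that $g_{\pm1}$ and $g_{\mathbb H}$ have constant curvature. It also says that they identify $\mathcal M_0$, $\mathcal M_{\pm1}$ and the projective structures of hyperbolic type, and that the non-elementary objects are classified by measured laminations. This extends work of Mess [Me], Scannell [Sc], Thurston and Kulkarni–Pinkall [KP]. Later uses of these transformations, such as [Be] and [SS], are three-dimensional.

For $n\ge3$ each geometry has been described separately [Ba, Bo, Sc, ABBZ]. The duality between de Sitter spacetimes, Möbius manifolds and hyperbolic ends holds in every dimension [KP, Sc]. Bending along finitely many disjoint closed totally geodesic hypersurfaces gives examples in each geometry [JM, An]. There are also examples with two-dimensional initial singularity [Bo, MST].

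Benedetti and Bonsante observe that, for simplicial domains in dimension 3+1, their formulas work away from the two-dimensional cells of the singularity and fail over those cells. They leave a higher-dimensional theory as an open question [BB, §8.4(7)]. I know of no later general result.

### New results

**Theorem A.** *Let $n\ge2$.*

1. *Let $\kappa=\pm1$ and let $U\in\mathcal M_0$ be thin. Then $(\{w>0\},g_\kappa)$ is $C^{1,1}$-isometric to $M^-$ for a unique $M\in\mathcal M_\kappa$, and $T=s(\tau)/c(\tau)$. The assignment $U\mapsto M$ is an equivalence of categories between the thin objects of $\mathcal M_0$ and those of $\mathcal M_\kappa$.*
2. *For thin $U$, the metric $g_{\mathbb H}$ is hyperbolic. It is the hyperbolic end ($H$-hull) of a Möbius structure on $\{T=1\}$ whose Kulkarni–Pinkall metric is the induced metric. This gives an equivalence with the simply connected Möbius $n$-manifolds of hyperbolic type whose associated de Sitter spacetime is thin.*
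3. *Apart from futures of spacelike lines, thin domains $U\subset\mathbb R^{n,1}$ modulo translations correspond bijectively and $\mathrm{Isom}(\mathbb H^n)$-equivariantly to measured laminations.*
4. *For $n=2$, every object of $\mathcal M_\kappa$ is thin.*

Thus the case $n=2$ recovers the classification and the correspondences of [BB]. No cocompactness or local finiteness is assumed. Quotients are treated in Corollary 7.

The next theorem shows that thinness is the exact range of the theory.

**Theorem B.** *Let $(M,g)\in\mathcal M_\kappa$ be not thin. Let $\alpha,\beta$ be smooth positive functions on an open interval $J\subset I_\kappa$, and let $\varepsilon=\pm1$. Suppose that on $\tau^{-1}(J)$ the metric*
$$g'=\alpha(\tau)(g+d\tau^2)+\varepsilon\beta(\tau)\,d\tau^2\tag{2}$$
*is locally $C^1$-isometric to a space of constant curvature $K$.*

1. *If $\kappa=0$, then $K=0$.*
2. *Unless $dN$ has rank one almost everywhere, either $\varepsilon=-1$ and $\operatorname{sign}K=\kappa$, or $\kappa=\varepsilon=1$ and $K<0$.*

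The last case is that of the classical duality between de Sitter and hyperbolic geometry. Non-thin domains exist for every $n\ge3$: an example is the future of a convex polygon in a spacelike 2-plane. As in [BB], the rescaling functions are constant on level sets. Theorem B makes no claim about other kinds of transformation.

**Theorem C.** *Let $U\in\mathcal M_0$ be arbitrary, and let $\lambda_1,\dots,\lambda_n\ge0$ be the eigenvalues of $dr$ on the level sets of $T$. Put $K=\kappa$ for $g_\kappa$, and put $(K,\kappa)=(-1,1)$ for $g_{\mathbb H}$.*

*The distributional curvature tensor of each of these metrics is locally bounded and diagonal in a principal frame. The sectional curvature is $K$ on planes containing $\operatorname{grad}T$, and is*
$$K-\kappa\,|1-\kappa T^2|\,\lambda_i\lambda_j$$
*on the principal plane $(i,j)$. Each metric is Einstein if and only if $U$ is thin. The metric $g_{\mathbb H}$ is always locally* CAT(−1).

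The proof in [BB] starts from a lamination and approximates it by finite ones. We instead obtain the bending map by integrating a bounded connection built from $dr$, which is flat when $dr$ has rank at most one. This is a differential form of the bending cocycle of Thurston and Epstein–Marden used in [BB], and an instance of Cartan's development.

## 2. Lipschitz calculus

Lipschitz and $C^{1,1}$ conditions are always local. Call a 1-form *admissible* if it is locally a finite sum $\sum u_i\,dv_i$ with $u_i,v_i$ Lipschitz. Its distributional differential is then $\sum du_i\wedge dv_i$.

**Lemma 1.**

(a) *An admissible form that vanishes almost everywhere vanishes along every Lipschitz curve.*

(b) *Let $\omega$ be an admissible $\mathfrak{so}(V_\kappa)$-valued form on a simply connected manifold, with $d\omega+\omega\wedge\omega=0$. Then $dB=B\omega$ has a unique Lipschitz solution in $SO_0(V_\kappa)$ with a given value at one point.*

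(c) *A $C^1$ local isometry from a Lipschitz pseudo-Riemannian metric to a smooth one is $C^{1,1}$.*

*Proof.* (a) In a chart, Fubini's theorem gives the claim for almost every translate of the curve. The integral of $u\,dv$ over a subarc depends continuously on the translation.

(b) This is a case of a theorem of Mardare [Ma], and we recall a proof. On a ball centred at $0$, mollify $\omega$ to $\omega_\delta$. Its curvature $R_\delta=\omega_\delta\wedge\omega_\delta-(\omega\wedge\omega)_\delta$ is uniformly bounded and tends to $0$ almost everywhere. Solve $dB_\delta=B_\delta\omega_\delta$ along rays. The variation formula for parallel transport gives
$$\|dB_\delta-B_\delta\omega_\delta\|(x)\le C\int_0^1\|R_\delta(tx)\|\,dt.$$
So the $B_\delta$ are uniformly Lipschitz, and a subsequential limit is a solution. Two solutions satisfy $d(B_1B_2^{-1})=0$, so local solutions glue by monodromy.

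(c) Let $f$ be the map and $G$ the target metric. Let $u$ be a difference quotient of $f$, and let $A$ be the average of $df$ at the two points involved. Since $df^{\,t}G(f)\,df$ is Lipschitz, the symmetric part of $A^tG\,du$ is uniformly bounded.

On a small ball $A^tG$ is as close as we like to a constant invertible matrix $L$. Korn's inequality, applied to $Lu$ times a cutoff, then bounds $du$ in $L^2_{\rm loc}$. So $f\in W^{2,2}_{\rm loc}$, and the transformation law for Christoffel symbols shows that its second derivatives are bounded. ∎

## 3. A characterization of the cosmological time

Let $P$ be a spacetime with a local isometry $D:P\to X_\kappa$. Let $\tau:P\to(0,b)\subset I_\kappa$ satisfy:

**(T1)** $\tau$ is $C^{1,1}$, the field $\nu=-\operatorname{grad}\tau$ is future unit timelike, and $\tau$ maps each gradient line onto $(0,b)$.

Gradient lines maximize length, so they are geodesics. Hence (1) holds with the Lipschitz maps $r=cD-s\nu$ and $N=c\nu-\kappa sD$, which are constant on gradient lines.

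Along any Lipschitz curve, $\langle\dot D,\nu\rangle=-\dot\tau$ gives $\langle\dot r,N\rangle=0$. Thus $\dot r$ and $\dot N$ lie in the positive definite space $W=N^\perp\cap T_rX_\kappa$, and the metric is
$$-d\tau^2+|c\,dr+s\,dN|^2.\tag{3}$$

We call $\tau$ a *ruled time* if it also satisfies:

**(T2)** $\langle\dot r,\dot N\rangle\ge0$ along every Lipschitz curve.

**(T3)** The level sets are complete.

**(T4)** Every point is interior to an arc in its level set on which $r$ is constant and $N$ describes a nonconstant geodesic of the unit hyperboloid of $T_rX_\kappa$.

We use that a globally hyperbolic spacetime of constant curvature has a unique maximal such extension with the same Cauchy hypersurface ([CG]; see [BB, §3.1]).

**Proposition 2.** *Let $\tau$ be a ruled time on $P$. Then its levels are Cauchy hypersurfaces. If $P$ is simply connected, its maximal extension $M$ belongs to $\mathcal M_\kappa$, with $P=\{\tau_M<b\}$ and $\tau=\tau_M|_P$.*

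*Proof.* Fix a level $S=\tau^{-1}(a)$. By (3) and (T2), projection along gradient lines is uniformly bi-Lipschitz between levels in a compact range. A causal curve with $\tau$ in such a range therefore has a projection of finite length in $S$, and has endpoints by (T3). So all levels are Cauchy. Since $|\dot\tau|$ bounds the rate of proper time, $\tau$ is the cosmological time of $P$.

We claim that no gradient line has a past endpoint $o\in M$. Otherwise let $A$ be the set of unit initial velocities of gradient lines starting at $o$.

The set $A$ is compact. Indeed, if $x_k\in A$, the points $\exp_o(ax_k)$ subconverge to some $q$ in the compact set $J^+(o)\cap S$. By continuity of $N$, the $x_k$ then converge to some $x$. The gradient line through $q$ is the limit of the lines $\exp_o(tx_k)$, so it equals $\exp_o(tx)$ for small $t$.

On the other hand, (T4) and the local injectivity of $D$ show that each point of $A$ is interior to a geodesic arc contained in $A$. This is impossible at a point of $A$ farthest from a given point of the hyperboloid. The claim follows.

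Every point of $M\setminus S$ is joined to $S$ by a maximizing timelike geodesic. This geodesic is orthogonal to $S$, so it follows a gradient line or its extension. By the claim, $I^-(S)\subset P$, and points outside $P$ have $\tau_M\ge b$.

A causal curve leaving $P$ towards the past would first have to enter $I^-(S)$, which it cannot leave. So $P$ contains its own past, and $\tau_M=\tau$ on $P$. On $J^+(S)$, the function $\tau_M$ is at most $a$ plus the finite Lorentzian distance from $S$. Hence $\tau_M$ is regular. ∎

For the converse we use three known facts.

**(K1)** [AGH] A regular cosmological time is Lipschitz. Every $p$ is the endpoint of a unit timelike geodesic $\gamma:(0,\tau(p)]\to M$ with $\tau(\gamma(t))=t$.

**(K2)** [Ba, Bo; Me, ABBZ, BS] For $\kappa\le0$, every $M\in\mathcal M_\kappa$ is isometric to a domain
$$\mathcal E=\{x\in X_\kappa:\ \ell(x)<0\text{ for all }\ell\in\Lambda\}.\tag{4}$$
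Here $\Lambda$ is a closed family of functions $\ell(x)=\langle x,\xi_\ell\rangle-k_\ell$. The $\xi_\ell$ are null, with $\|\xi_\ell\|=1$ and $\langle\xi_\ell,\xi_{\ell'}\rangle\le0$, and $k_\ell=0$ if $\kappa\ne0$. The objects of $\mathcal M_0$ are exactly the *regular domains*: the nonempty interiors of intersections of futures of null hyperplanes, not all parallel.

**(K3)** [KP, Sc, ABBZ] Identify $x\in X_1$ with the round ball $\{[\xi]:\langle x,\xi\rangle\ge0\}\subset S^n$, where $\xi$ is future null. Balls shrink towards the future. A simply connected Möbius manifold $Z$ has *hyperbolic type* if it is neither $S^n$ nor $\mathbb R^n$. Its space $\mathcal B(Z)$ of embedded closed round balls is then a de Sitter spacetime with regular cosmological time.

Let $\mathcal B_z$ be the set of balls containing $z\in Z$ in their interior. Their union develops injectively. If $\Lambda_z$ is the complement of its image, $\mathcal B_z$ is identified with the set of balls around the image of $z$ in the domain (4) defined by $\Lambda_z$. Since $\mathcal B_z$ contains its past in both spacetimes, the two cosmological times agree on it.

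**Proposition 3.** *The objects of $\mathcal M_1$ are the spacetimes $\mathcal B(Z)$ with $Z$ of hyperbolic type. For every $\kappa$ and every $M\in\mathcal M_\kappa$, the cosmological time is a ruled time on $M^-$, and its levels are Cauchy in $M$.*

Much of this is contained in [Sc, Ba, Bo, ABBZ, BB]. We give a proof, along the same lines, that covers all dimensions and noncompact Cauchy hypersurfaces.

*Proof.* First suppose that $\kappa\le0$ or $M=\mathcal B(Z)$. Let $p\in M^-$ and $t=\tau(p)$. Let $\gamma(u)=c(u)r+s(u)N$ be the development of a geodesic given by (K1). We work in the domain (4). For $\kappa=1$ we take $\Lambda_z$, where $z$ is the point of the ball $p$ that develops to $[r+N]$. Every ball $\gamma(u)$ contains $[r+N]$ in its interior.

Call a pair $(r,N)$ *tight* if $\ell(r)\le0$ for all $\ell\in\Lambda$ and $N$ is a positive combination of *active* vectors, meaning vectors $\xi_\ell$ with $\ell(r)=0$.

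*Step 1: our pair is tight.* The active vectors form a compact set on which $\langle N,\cdot\rangle<0$, since $p\in\mathcal E$. So they generate a closed cone.

If $N$ is outside this cone, separate the two by a vector and add a small multiple of $N$ to it. We get $v\in T_rX_\kappa$ with $\langle v,N\rangle>0$ and $\langle v,\xi\rangle<0$ for all active $\xi$. Moving from $r$ in the direction $v$ enters $\mathcal E$ and increases the Lorentzian distance to $p$. The segment from the new point to $p$ lies in $\mathcal E$, contradicting $\tau(p)=t$.

*Step 2: any tight pair has $\tau(\gamma(u))=u$ for all $u\in I_\kappa$.* We have
$$\ell(\gamma(u))=c(u)\ell(r)+s(u)\langle N,\xi_\ell\rangle<0.\tag{5}$$
Indeed both terms are nonpositive, and they cannot both vanish because $W$ is positive definite. So $\gamma(u)\in\mathcal E$.

The function $h(y)=-\langle y-r,N\rangle$ is a positive combination of functions $-\ell$, so it is positive on $\mathcal E$. The function $s^{-1}\circ h$ has unit timelike gradient and equals $u$ at $\gamma(u)$. It therefore bounds the length of past-directed causal curves in $\mathcal E$ starting near $\gamma(u)$. Using also the segments from $r$, we obtain near $\gamma(u)$
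$$\operatorname{dist}(r,\cdot)\le\tau\le s^{-1}\circ h,\tag{6}$$
with equalities at $\gamma(u)$.

*Step 3: (T1), (T2) and (T4).* By (6), $\tau$ is differentiable, with gradient $-\dot\gamma$. By (K1) this gradient is locally bounded, so the two barriers in (6) have locally uniform $C^2$ bounds. Thus $\tau$ is locally semiconvex and semiconcave, hence $C^{1,1}$. With Step 2 this gives (T1).

For the pairs of two nearby points, positivity of $h$ gives $\langle r'-r,N\rangle\le0\le\langle r'-r,N'\rangle$. This implies (T2).

If $\xi$ occurs in the positive combination giving $N$, then $r$ and the normalization of $N+u\xi$ form a tight pair for small $|u|$. By Step 2 this gives (T4).

*Step 4: (T3).* Along a curve of finite length in the level $t$, both $|\dot r|$ and $|\dot N|$ are integrable, by (T2). For $v\in W$, projecting the coordinate vectors onto $W$ shows that
$$\|v\|\le C|v|\,(1+\|r\|+\|N\|).$$
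By Gronwall's inequality, $r$ and $N$ converge along the curve. For $\kappa\le0$, the argument for (5) shows that the limit point lies in $\mathcal E$.

For $\kappa=1$, take a sufficiently late point of the curve, and let $q$ be the point of its gradient line at time $t/2$. The developed tail and its limit lie in $I^+(Dq)$. Since $D$ maps $I^+(q)$ bijectively onto $I^+(Dq)$, the curve converges in $M$.

So $\tau$ is ruled, and its levels are Cauchy in $M^-$. They are Cauchy in $M$, because every inextendible causal curve enters $M^-$. Proposition 2 also gives $\mathcal B(Z)\in\mathcal M_1$.

*Step 5: every $M\in\mathcal M_1$ is some $\mathcal B(Z)$.* In terms of the centre and the radius $\varrho\in(0,\pi)$ of a ball, the metric of $X_1$ is $(g_{S^n}-d\varrho^2)/\sin^2\varrho$. A complete spacelike Cauchy hypersurface $Z$ thus inherits a spherical metric and a radius function $u$ with $|du|<1$.

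Let $\partial$ be the boundary of $Z$ in its spherical metric completion. Completeness of the induced metric forces $u\in\{0,\pi\}$ on $\partial$. If $\partial=\emptyset$, then $M=X_1$ and $\tau=\infty$, which is excluded. So $\partial\ne\emptyset$, and $R(x)=\operatorname{dist}(x,\partial)$ is at most $\pi$, since otherwise $Z$ would be compact.

The exponential map at $x$ extends to the closed ball of radius $R(x)$. Its image $K_x$ is compact and meets $\partial$. Suppose $u$ took both values on $K_x\cap\partial$. The path through $x$ would give $R(x)>\pi/2$. A path on the boundary sphere would then give $\pi\le\pi\sin R(x)<\pi$. So $u$ has a single value on $K_x\cap\partial$.

This value is locally constant in $x$, because points of $K_{x_k}$ accumulate on $K_x$ when $x_k\to x$. Taking $x$ near any given boundary point shows that $u|_\partial$ is constant.

Suppose $u|_\partial=0$. Then $u<R$, so the graph of $u$ lies in $\mathcal B(Z)=\{(x,\varrho):0<\varrho<R(x)\}$. An inextendible causal curve there is a 1-Lipschitz path $x(\varrho)$, along which $R(x(\varrho))-\varrho$ is nonincreasing. It therefore runs from $\varrho=0$ to $\varrho=R$, with both limiting centres in $Z$, and it crosses the graph once. Thus $M$ is the maximal extension of $\mathcal B(Z)$.

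Finiteness of $\tau$ forces $Z$ to have hyperbolic type, and then $M=\mathcal B(Z)$ by the above. The case $u|_\partial=\pi$ is the time reverse. It produces past-complete timelike geodesics and is excluded. ∎

## 4. The rank condition

If $M$ is thin, then
$$\operatorname{rank}dr\le1\quad\text{almost everywhere.}\tag{R}$$
Otherwise Fubini's theorem gives a coordinate 2-plane on which $r$ has rank two on a set of positive area, and the area formula contradicts thinness. We prove the converse here for $\kappa=0$, and in §5 for $\kappa=\pm1$.

Let $U$ be a regular domain and put $\psi(p)=\frac12(\langle p,p\rangle+T(p)^2)$. Since $dT=-\langle N,dp\rangle$, we have $d\psi=\langle r,dp\rangle$. Along segments, $\langle\dot r,\dot p\rangle=|\dot r|^2+T\langle\dot r,\dot N\rangle\ge0$. So $\psi$ is convex, with Lorentzian gradient $r$. In particular the fibres of $r$ are convex and closed in $U$.

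The next lemma adapts the classical argument on contact sets for the degenerate Monge–Ampère equation.

**Lemma 4.** *Assume (R). If a hyperplane $H$ supports a fibre $Y=r^{-1}(\rho)$ at a point of $Y$, then $H\cap U\subset Y$. In particular $\dim Y\ge n$.*

*Proof.* Subtract an affine function from $\psi$ to obtain $u\ge0$ vanishing exactly on $Y$. We first show that $Y\cap\Pi$ has no extreme point, for any affine 2-plane $\Pi$.

Suppose $q$ is one, and let $\Delta\subset\Pi\cap U$ be a closed disc centred at $q$. Then $q$ is outside the convex hull of the compact set $Y\cap\partial\Delta$. Choose an affine function $l$ that is positive at $q$ and negative on $Y\cap\partial\Delta$. For small $\delta>0$, the function $u-\delta l$ is positive on $\partial\Delta$ and negative at $q$.

Hence $u(\cdot+y)-\delta l-m$ has an interior minimum on $\Delta$ for all small vectors $y$ and all small linear forms $m$. So, for every small $y$, the differential of $u(\cdot+y)|_\Delta$ covers an open set. By the area formula, $r$ has rank two on a subset of $\Delta+y$ of positive area. By Fubini's theorem this contradicts (R).

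Now let $q\in Y\cap H$ and let $L\subset H$ be a line through $q$. Choose $\Pi\supset L$ not contained in $H$. The point $q$ is interior to a segment of $Y\cap\Pi$. That segment lies in $L$, because $H$ supports $Y$. As $L$ is arbitrary and $Y$ is convex, $Y\cap H$ is open in $H$. It is also closed in the connected set $H\cap U$. ∎

**Lemma 5.** *A regular domain is thin if and only if it satisfies (R), if and only if all fibres of $r$ have dimension at least $n$. In that case countably many segments meet all the fibres.*

*Proof.* Every convex subset of $U$ of dimension at least $n$ meets a segment in $U$ with rational endpoints. If all fibres are of this kind, $\Sigma$ is a countable union of Lipschitz curves, so $U$ is thin. The other implications were proved above. ∎

## 5. Rescalings and the Wick rotation

We prove parts 1, 2 and 4 of Theorem A. Fix $\kappa=\pm1$.

### From flat to curved

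For $v\in\mathbb R^{n,1}$ define $A(v)\in\mathfrak{so}(V_\kappa)$ by
$$A(v)e=v,\qquad A(v)y=-\kappa\langle v,y\rangle e\quad(y\in\mathbb R^{n,1}).$$
Let $U$ be thin and put $\omega=A(dr)$. Then $d\omega=0$. By (R), the values of $\omega$ at almost every point are proportional, so $\omega\wedge\omega=0$. Lemma 1(b) gives a Lipschitz map $B:U\to SO_0(V_\kappa)$ with $dB=B\omega$. By Lemma 1(a), $B$ is constant on the fibres of $r$.

Put
$$r'=Be,\qquad N'=BN,\qquad\Phi=r'+TN'.$$
Since $\langle dr,N\rangle=0$ and $p=r+TN$, we get
$$dr'=B\,dr,\qquad dN'=B\,dN,\qquad d\Phi=B\,dp.\tag{7}$$
Thus $\Phi$ is a $C^{1,1}$ isometric immersion of $U$ into $V_\kappa$. Its tangent space $B(e^\perp)$ does not contain $\Phi$, and $\langle\Phi,\Phi\rangle=\kappa w$. It follows that
$$D=\Phi/\sqrt{|w|}$$
is a $C^{1,1}$ local diffeomorphism into $X_\kappa$ where $w>0$, and into $\mathbb H^{n+1}$ where $w<0$. Using $\langle d\Phi,\Phi\rangle=\kappa\,dw/2$, we find
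$$\langle dD,dD\rangle=\frac1{|w|}\Big(g-\frac{\kappa\,dw^2}{4w}\Big)=\frac1{|w|}\Big(g+dT^2-\frac{dT^2}{w}\Big).\tag{8}$$
This is $g_\kappa$ where $w>0$, and $g_{\mathbb H}$ where $w<0$.

On $\{w>0\}$ define $\tau\in I_\kappa$ by $T=s(\tau)/c(\tau)$. Then $w=c^{-2}$ and $D=c\,r'+s\,N'$. Properties (T1) and (T3) follow from (8). Properties (T2) and (T4) follow from (7), which holds along every Lipschitz curve by Lemma 1(a).

Proposition 2 identifies $\{w>0\}$ with $M^-$ for some $M\in\mathcal M_\kappa$. This $M$ is unique, since it is the maximal extension of $M^-$. It is thin, because $r'$ is constant on the fibres of $r$ and countably many segments meet all of them.

### From curved to flat

Let $M\in\mathcal M_\kappa$ satisfy (R), and write $D=c\,r'+s\,N'$ on the simply connected manifold $M^-$. Define an $\mathfrak{so}(V_\kappa)$-valued form by
$$\eta\,y=\kappa\big(\langle r',y\rangle\,dr'-\langle dr',y\rangle\,r'\big).$$
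Then $\eta r'=dr'$ and $\eta N'=0$. The forms $d\eta$, $\eta\wedge\eta$ and $\eta\wedge dr'$ are alternating bilinear expressions in $dr'$, so they vanish by (R).

Solve $d(B^{-1})=-B^{-1}\eta$, with $B^{-1}r'=e$ at one point. Then $d(B^{-1}r')=0$, so $B^{-1}r'=e$ everywhere. The map $N=B^{-1}N'$ takes values in $\mathbb H^n\subset e^\perp$ and satisfies $dN=B^{-1}dN'$. The $e^\perp$-valued form $B^{-1}dr'$ is closed, so it equals $dr$ for a Lipschitz map $r$ to $\mathbb R^{n,1}$.

Put $T=s(\tau)/c(\tau)$, $p=r+TN$ and $\Phi=D/c(\tau)$. Then $dp=B^{-1}d\Phi$. As $\Phi$ is a $C^{1,1}$ immersion, $p$ is a $C^{1,1}$ local diffeomorphism to $\mathbb R^{n,1}$. Identities (7) and (8) hold again. They show that $T$ is a ruled time for the flat metric induced by $p$, and that the canonical rescaling of this metric is the original one.

By Proposition 2, this flat spacetime is $\{w>0\}$ in a unique $U\in\mathcal M_0$. Since $r$ is constant on gradient lines, (R) holds on all of $U$. So $U$ is thin, and hence so is $M$. We have proved:

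**Proposition 6.** *For every $\kappa$, thinness is equivalent to (R), and implies that $\Sigma$ is a countable union of Lipschitz curves.*

Isometries preserve cosmological time, so by (8) they are also isometries of the transformed metrics. They are smooth in the new charts and extend uniquely to maximal extensions. The two constructions are therefore inverse functors, which proves Theorem A(1). By (7) they also preserve lengths of curves $r\circ\gamma$ in the initial singularity.

By (T4), $\operatorname{rank}dr\le n-1$ almost everywhere. For $n=2$ this is (R), which proves Theorem A(4).

### The hyperbolic end

Let $U$ be thin, take $\kappa=1$, and write $M=\mathcal B(Z)$. We recall the Kulkarni–Pinkall construction [KP].

For $z\in Z$, let $\zeta$ be a future null vector representing its developed image. Let $N'$ be the unique minimizer of $-\langle\zeta,\cdot\rangle$ on the convex hull of $\Lambda_z$ in $\mathbb H^{n+1}$. Normalize $\langle\zeta,N'\rangle=-1$. Then $r'=\zeta-N'$ is the maximal ball whose stratum contains $z$. The Kulkarni–Pinkall metric at $z$ is the Poincaré metric of this ball, which is induced by the section $\langle\cdot,r'\rangle=1$ of the light cone. The hyperbolic end is developed by
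$$(z,\delta)\mapsto\cosh\delta\,N'+\sinh\delta\,r',\qquad\delta>0.$$

The minimizer is characterized by its first-order condition, which is $\langle r',\xi\rangle\le0$ for all $\xi\in\Lambda_z$. This says exactly that $(r',N')$ is tight. By Steps 1 and 2 of Proposition 3, each $z$ is therefore the future endpoint of exactly one gradient line.

This identifies $Z$ with $\{T=1\}$, with developing map $[\Phi]=[r'+N']$. The metric induced at a point by a section of the light cone depends only on the value of the section at that point. So the Kulkarni–Pinkall metric is $\langle d\Phi,d\Phi\rangle=g|_{\{T=1\}}$. Finally, for $T=\coth\delta$ our map $D$ equals $\cosh\delta\,N'+\sinh\delta\,r'$.

Since $Z$ and $\mathcal B(Z)$ determine each other functorially, Theorem A(2) follows. ∎

## 6. Classification by measured laminations

We prove Theorem A(3). Let $\varphi(x)=\sup_{p\in U}\langle p,x\rangle$ be the support function of a regular domain. Its *strata* are the nonempty closed convex sets
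$$F_\rho=\{x\in\mathbb H^n:\rho\in\partial\varphi(x)\},$$
where subgradients are taken with respect to $\langle\,,\rangle$. The argument for (6) applies to any spacelike support hyperplane and gives $r^{-1}(\rho)=\rho+\mathbb R_{>0}F_\rho$. We use two elementary facts.

**(M)** $\langle\rho'-\rho,\cdot\rangle$ is nonpositive on $F_\rho$ and nonnegative on $F_{\rho'}$.

**(L)** Suppose $\varphi$ is additive on the cone over a convex set $F$, with the value $+\infty$ allowed. If $x$ is in the relative interior of $F$, then $F\subset F_\rho$ for every $\rho\in\partial\varphi(x)$.

Fact (M) is monotonicity of the subdifferential. For (L), note that $\varphi-\langle\rho,\cdot\rangle$ is nonnegative, additive on that cone, and zero at $x$.

### From laminations to domains

Given $(\Omega,\mu)$, choose $x_0\in\Omega$ lying on no atom of $\mu$. Let $v_P$ be a unit normal of the hyperplane $P$ with $\langle v_P,x_0\rangle\le0$. Define
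$$\varphi(x)=\int\max(\langle v_P,x\rangle,0)\,d\mu(P)\tag{9}$$
on the closed cone over $\Omega$, and $\varphi=+\infty$ elsewhere.

This function is convex, homogeneous, lower semicontinuous, and finite on $\Omega$. It is therefore the support function of an open convex future set $U$. Changing $x_0$ adds a linear function, which translates $U$.

Let $\mathcal F$ consist of the hyperplanes in $\operatorname{supp}\mu$ and those in $\partial\Omega$. They are pairwise disjoint and their union is closed. For $x\in\overline\Omega$ define a convex set $F$ as follows.

- If $x$ lies on a member of $\mathcal F$, let $F$ be that member.
- Otherwise, let $F$ be the intersection of the closed half-spaces that contain $x$ and are bounded by members of $\mathcal F$.

In the second case, each boundary point of $F$ lies on a member of $\mathcal F$, and by disjointness that member lies in $F$. So in both cases $F$ has no extreme point in $\mathbb H^n$, and is the convex hull of its ideal points. No member of $\mathcal F$ crosses $F$, so $\varphi$ is additive on the closed cone over $F$.

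Each $x\in\Omega$ is thus a sum of null vectors $\xi_i$ with $\varphi(x)=\sum\varphi(\xi_i)$. The inequalities $\langle p,x\rangle\le\varphi(x)$ for $x\in\Omega$, which define $\overline U$, consequently follow from those for null vectors. So $U$ is a regular domain. By (L), every stratum has dimension at least $n-1$. By Lemma 5, $U$ is thin.

The set $\Omega$ is the interior of $\{\varphi<\infty\}\cap\mathbb H^n$, and the second derivatives of $\varphi$ along transverse segments determine $\mu$. So the construction is injective modulo translations. It is clearly equivariant.

### From domains to laminations

Let $U$ be thin, and let $\Omega$ be the interior of $\{\varphi<\infty\}\cap\mathbb H^n$. Call a hyperplane of $\mathbb H^n$ a *leaf* if it supports a stratum at some point. By Lemma 4 it is then contained in that stratum.

By (M), distinct leaves are disjoint and no leaf meets the interior of a stratum. Every point of a stratum is either interior to it or on a leaf.

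If $\Omega=\emptyset$, all strata equal a single hyperplane, on which $\varphi$ is linear. Then $U$ is the future of a spacelike line. Assume from now on that $\Omega\neq\emptyset$.

By convexity, a hyperplane contained in $\overline\Omega$ that meets $\Omega$ is contained in $\Omega$. Let $\mathcal L$ be the set of leaves meeting $\Omega$. It is closed among hyperplanes meeting $\Omega$: a limit of leaves meets some leaf, and cannot cross it.

*The boundary of $\Omega$.* Let $x\in\partial\Omega$ and take a segment $[x_0,x)\subset\Omega$. If leaves meet it arbitrarily near $x$, a limit of them is a hyperplane through $x$ contained in $\overline\Omega$. Otherwise a terminal subsegment lies in the interior of one stratum, and $x$ lies on a leaf bounding that stratum. In both cases the hyperplane through $x$ lies in $\partial\Omega$.

*The measure on a segment.* Let $\sigma=[a,b]\subset\Omega$ be a segment not contained in a leaf. Represent it projectively by $x(t)=a+t(b-a)$, for $0\le t\le1$.

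Let $C_\sigma$ be the closed set of $t$ for which $x(t)$ lies on a leaf $P_t$. Let $v(t)$ be the normal to $P_t$ with $\langle v(t),b-a\rangle=1$. It is continuous on $C_\sigma$.

Choose $\rho(t)\in\partial\varphi(x(t))$ and put $m(t)=\langle\rho(t),b-a\rangle$. Then $m$ is nondecreasing, and $dm$ is the second derivative of $\varphi(x(t))$. Off $C_\sigma$, both $\rho$ and $m$ are locally constant. We claim that, uniformly for close $t<t'$ and $t_0\in[t,t']\cap C_\sigma$,
$$\rho(t')-\rho(t)=\big(m(t')-m(t)\big)\big(v(t_0)+O(t'-t)\big).\tag{10}$$

By splitting the interval and by symmetry, we may assume $t_0=t$. Write $\rho(t')-\rho(t)=k\,v(t)+y$ with $y\perp v(t)$. By (L) and (M), this vector pairs nonpositively with $P_t$, so $y$ is future causal or zero. By (M) it pairs nonnegatively with $x(t')$. Hence
$$0\le k(t'-t)-C^{-1}\|y\|,$$
where $C$ depends only on $\sigma$. This proves (10). Passing to Riemann–Stieltjes sums gives $d\rho=v\,dm$.

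Let $\mathcal L_\sigma$ be the open subset of $\mathcal L$ formed by the leaves crossing the interior of $\sigma$. Let $\mu_\sigma$ be the image on $\mathcal L_\sigma$ of the measure $|v|\,dm$ on $(0,1)$.

*Gluing.* For $x$ on a leaf $P\in\mathcal L$, the set $\partial\varphi(x)$ depends only on $P$, by (L). It is a compact segment orthogonal to $P$, possibly a point. For $P=P_t$ its endpoints are $\rho(t-)$ and $\rho(t+)$.

The $\mu_\sigma$-integral of the unit normal over the leaves from $P_t$ to $P_{t'}$ inclusive equals $\rho(t'+)-\rho(t-)$. This depends only on the two leaves and the direction of crossing. Moreover, any segment crossing two leaves crosses all the leaves between them. Such intervals of leaves determine a measure, so $\mu_\sigma$ and $\mu_{\sigma'}$ agree on $\mathcal L_\sigma\cap\mathcal L_{\sigma'}$. They glue to a Radon measure $\mu$ on $\mathcal L$.

Finally, take $a=x_0$ to be a point where $\varphi$ is differentiable. Taylor's formula and $\langle v(t),b\rangle=1-t$ give
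$$\varphi(b)-\langle\rho(0),b\rangle=\int_0^1(1-t)\,dm=\int\max(\langle v_P,b\rangle,0)\,d\mu(P).$$
If $[x_0,b]$ lies in a leaf, the two outer expressions both vanish. So (9) holds on $\Omega$ up to a linear function. It then holds everywhere, since both sides are lower semicontinuous and convex. This completes the proof of Theorem A. ∎

**Corollary 7.** *For each $\kappa$ and $n$, consider the maximal globally hyperbolic spacetimes of curvature $\kappa$ with a complete Cauchy hypersurface, regular cosmological time and thin universal cover. Exclude those whose cover corresponds to the future of a line. The remaining ones are classified by triples $(\Omega,\mu,\Gamma)$ up to isometry of $\mathbb H^n$, where $\Gamma<\mathrm{Isom}(\mathbb H^n)$ is discrete, torsion-free and preserves $(\Omega,\mu)$.*

*Proof.* These spacetimes are the quotients of thin objects by groups of isometries acting freely and properly discontinuously on a cosmological level. Corresponding levels are equivariantly homothetic, so we may take $\kappa=0$.

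No nontrivial translation preserves $U$. Hence the linear part identifies $\mathrm{Isom}(U)$ with the stabilizer of $(\Omega,\mu)$. This is an isomorphism of topological groups, because the translation part is read off continuously from $\varphi|_\Omega$.

A subgroup acts properly discontinuously on a Riemannian level exactly when it is discrete, and its point stabilizers are then finite. An element of finite order fixes a point of the convex set $U$, hence a gradient line. So a discrete subgroup acts freely exactly when it is torsion-free. ∎

## 7. Curvature and sharpness

### Structure equations

Let $M\in\mathcal M_\kappa$ be arbitrary, and choose a local Lipschitz orthonormal frame $e_1,\dots,e_n$ of $W$. Define the admissible forms
$$a_i=\langle dN,e_i\rangle,\qquad b_i=\langle dr,e_i\rangle,\qquad\omega_{ij}=\langle e_i,de_j\rangle.$$
Then $de_j=\sum_ie_i\omega_{ij}+a_jN-\kappa b_jr$. Differentiating these definitions and the identity $\langle N,dr\rangle=0$ gives
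$$da=-\omega\wedge a,\qquad db=-\omega\wedge b,\qquad\sum_i a_i\wedge b_i=0,$$
$$(d\omega+\omega\wedge\omega)_{ij}=-a_i\wedge a_j+\kappa\,b_i\wedge b_j.\tag{11}$$

For the metric (2), choose $t$ with $dt^2=\beta\,d\tau^2$. Put $f=\sqrt\alpha\,s(\tau)$ and $h=\sqrt\alpha\,c(\tau)$, regarded as functions of $t$. Then
$$g'=\varepsilon\,dt^2+\sum_i\theta_i^2,\qquad\theta_i=fa_i+hb_i.$$
Put $\chi_i=f'a_i+h'b_i$. The Levi-Civita connection forms are $\omega_{ij}$, $\omega_{i0}=\chi_i$ and $\omega_{0i}=-\varepsilon\chi_i$. Its distributional curvature forms are therefore the locally bounded forms
$$R_{ij}=-a_i\wedge a_j+\kappa\,b_i\wedge b_j-\varepsilon\,\chi_i\wedge\chi_j,\qquad R_{i0}=dt\wedge(f''a_i+h''b_i).\tag{12}$$

Since $\sum a_i\wedge b_i=0$, at almost every point we can rotate the frame so that $a_i=x_i\theta_i$ and $b_i=y_i\theta_i$, with $fx_i+hy_i=1$. Write $z_i=(x_i,y_i)$. By (T4) we may take $z_1=(1/f,0)$. Then
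$$R_{ij}-K\,\theta_i\wedge\theta_j=-Q(z_i,z_j)\,\theta_i\wedge\theta_j,\tag{13}$$
where $Q$ is the symmetric bilinear form on $\mathbb R^2$ with quadratic form
$$x^2-\kappa y^2+\varepsilon(f'x+h'y)^2+K(fx+hy)^2.$$
It depends only on the level.

### Proof of Theorem B

By Lemma 1(c), the local isometries are $C^{1,1}$. Curvature forms transform tensorially under Lipschitz changes of frame, so the left side of (13) vanishes almost everywhere.

By Fubini's theorem, choose a level $S$ on which $Q(z_i,z_j)=0$ almost everywhere, for all $i\ne j$. By Proposition 6, and since $r$ is constant on gradient lines, $dr$ has rank at least two on a subset of $S$ of positive measure. Thus $n\ge3$, and on that subset we may assume $y_2y_3\ne0$.

*Case 1: $Q(z_1,\cdot)=0$.* The quadratic form is then a multiple of $y^2$, and $Q(z_2,z_3)=0$ forces $Q=0$.

*Case 2: $Q(z_1,\cdot)\ne0$.* The equations $Q(z_1,z_j)=0$ and $fx_j+hy_j=1$ force all $z_j$ with $j\ge2$ to equal one fixed vector $z_*=(x_*,y_*)$, almost everywhere on $S$. Moreover $y_*\ne0$.

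So the $C^{1,1}$ hypersurface $S\subset M$ has two distinct constant principal curvatures almost everywhere. Its mean curvature is constant, so it is smooth by elliptic regularity.

We now use Cartan's argument for isoparametric hypersurfaces. The projection $\Pi$ onto one principal distribution is a Codazzi tensor, so $\langle(\nabla_X\Pi)Y,Z\rangle$ is totally symmetric. Since $\Pi^2=\Pi$, this tensor vanishes whenever two arguments lie in the same eigenspace. Hence $\nabla\Pi=0$, and mixed planes have zero intrinsic curvature. By (11) this says $x_1x_*=0$, so $x_*=0$.

Thus $dN$ has rank one almost everywhere on $S$, and hence on $M^-$. Also $Q(z_*,z_1)=Q(z_*,z_*)=0$, so $z_*$ lies in the kernel of $Q$.

In both cases $(0,1)$ is in the kernel of $Q$, that is,
$$\varepsilon f'h'+Kfh=0,\qquad\varepsilon h'^2+Kh^2=\kappa.$$
The vectors $(f',f)$ and $(h',h)$ form a basis, because $f/h=s/c$ has nonzero derivative. If $\kappa=0$, these equations say that $\operatorname{diag}(\varepsilon,K)$ is degenerate, so $K=0$. This proves part 1.

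Unless $dN$ has rank one almost everywhere, we are in Case 1, where also $\varepsilon f'^2+Kf^2=-1$. Then $\operatorname{diag}(\varepsilon,K)$ is congruent to $\operatorname{diag}(-1,\kappa)$. Sylvester's law of inertia gives part 2. ∎

### Proof of Theorem C

Apply (12) and (13) with flat source. In the rest of this proof, $\kappa$ and $K$ have the meaning given in Theorem C.

For $g_\kappa$ we have $\varepsilon=-1$ and $(f,h)=(s,c)$, the functions for curvature $\kappa$. For $g_{\mathbb H}$ we have $\varepsilon=1$ and $(f,h)=(\cosh,\sinh)$. In each case $R_{i0}=\varepsilon K\,\theta_i\wedge dt$, and the quadratic form of $Q$ reduces to $\kappa y^2$. Since $y_i=\sqrt{|w|}\,\lambda_i$, the curvature formula follows. The $\lambda_i$ are nonnegative because $\psi$ is convex.

The Ricci eigenvalue in the gradient direction is $nK$. The scalar curvature is
$$n(n+1)K-2\kappa|w|\sum_{i<j}\lambda_i\lambda_j.$$
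So the Einstein condition forces all products $\lambda_i\lambda_j$ with $i\neq j$ to vanish, which is (R). Conversely, (R) gives constant curvature.

For the last assertion, observe that
$$g_{\mathbb H}=\frac{g+dz^2}{z^2},\qquad\text{where}\quad z^2=T^2-1=2\psi(p)-1-\langle p,p\rangle.$$
Thus $g_{\mathbb H}$ is induced on a spacelike graph in the half-space model of $(n+2)$-dimensional anti-de Sitter space. In this model, the hypersurfaces on which $z^2+\langle p,p\rangle$ is an affine function of $p$ are totally geodesic.

Near a given point, replace $\psi$ by its mollifications $\psi_\delta$, which are convex. For small $\delta$ the corresponding graph is smooth and spacelike, and it lies on one side of each of its tangent totally geodesic hypersurfaces. Its second fundamental form is therefore semidefinite. By the Gauss equation its sectional curvature is at most $-1$.

Since $\psi$ is $C^{1,1}$, these metrics converge uniformly to $g_{\mathbb H}$ and have uniformly bounded Christoffel symbols. Hence a fixed small closed Euclidean ball is locally convex for all of them. With each induced length metric, this ball is compact, simply connected and locally CAT(−1), so it is CAT(−1) [BH, II.4.1]. The CAT(−1) condition passes to the limit [BH, II.3]. Therefore $g_{\mathbb H}$ is locally CAT(−1). ∎
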